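\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem*{theorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hen}{\mathfrak{h}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\chhp}{\mathrm{ch}^{G}_{\mathrm{HP}}}

\begin{document}

\title[Standard conjecture D via harmonic forms]{Standard conjecture D for equivariant matrix factorizations via harmonic forms}
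\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, free of mixed Hodge theory, of the theorem of B.~Kim and T.~Kim that numerical and homological equivalence agree for matrix factorizations of an isolated hypersurface singularity which are equivariant under a finite group.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth complex projective variety $X$, Grothendieck's standard conjecture D predicts that a numerically trivial algebraic cycle has zero class in cohomology. The Riemann--Roch theorem turns this into a statement about vector bundles: the radical of the Euler pairing $\chi$ should be the kernel of
\[ \mathrm{ch}: K_0(X)_\QQ\longrightarrow H^*(X;\QQ). \]
See \cite[\S~1.1]{BW2} for some classical cases.

In this form the conjecture makes sense for smooth proper dg-categories, with periodic cyclic homology in place of cohomology, as proposed by Marcolli and Tabuada \cite{MT}. Brown and Walker \cite{BW2} proved it for matrix factorizations of an isolated hypersurface singularity, and B.~Kim and T.~Kim \cite{KK} treated the equivariant case. The purpose of this paper is to give a simpler proof of the latter result.

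\begin{theorem*}
Let a finite group $G$ act linearly on $Q=\CC[x_0,\dots,x_n]$, and let $f\in\fm=(x_0,\dots,x_n)$ be a $G$-invariant polynomial whose only critical point is the origin. A class $\alpha\in K_0(\MF_G(Q,f))$ satisfies $\chi(\beta,\alpha)=0$ for every $\beta\in K_0(\MF_G(Q,f))$ if and only if its periodic cyclic Chern character $\chhp(\alpha)$ is zero.
\end{theorem*}

The difficulty is a positivity property of the residue pairing on Chern characters. In \cite{BW2,KK} it is obtained by constructing a second Chern character in the cohomology of the Milnor fiber and comparing the two through the Gauss--Manin connection. One then invokes two deep results: the polarized mixed Hodge structure on vanishing cohomology, and the relation of its polarization to the higher residue pairing; see \cite{Hertling}.

We use none of this, and we do not assume the case $G=1$. From a matrix factorization $\delta$ and its Hermitian adjoint $\delta^*$ we build one explicit smooth form, depending on a large parameter $t$, which represents the Chern character and concentrates at the origin. The residue pairing then becomes, up to a negligible error, the squared $L^2$ norm of the harmonic part of this form. Positivity comes down to the fact that harmonic forms on flat space are primitive, which is an integration by parts.

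We quote three facts about matrix factorizations, all of which are also taken as known in \cite{KK}: the description of $K_0$, the formula for the Chern character, and the Hirzebruch--Riemann--Roch theorem. Apart from these we use only textbook material, namely basic properties of the Grothendieck residue, elliptic regularity, and the pointwise formula for the Hodge star of a primitive form.

Several of our tools come from elsewhere. Deducing the conjecture from positivity is the strategy of \cite{BW2}, and separating the fixed loci by tensoring with representations is taken from \cite{KK}. Twisted harmonic forms and their relation to residues go back to Witten \cite{Witten} and Cecotti and Vafa \cite{CV}. They were developed by Fan \cite{Fan} and by Li and Wen \cite{LW} under growth conditions on $f$, which we do not need. The argument for primitivity is Gromov's \cite{Gromov}, in the linear growth version of \cite{CX,Hitchin,JZ}. The cut-off operator is that of Li, Li and Saito \cite{LLS}. The smooth Chern form is modelled on Quillen's \cite{Quillen}; superconnections built from $\delta$ and $\delta^*$ also occur in the physics of Landau--Ginzburg branes \cite{HL}. To our knowledge, the application of these tools to conjecture D in \S~\ref{mainproof} is new.

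\subsection{Outline of paper}
In \S~\ref{residue} we recall the residue pairing. In \S~\ref{harmonic} we show that twisted harmonic forms are primitive, and in \S~\ref{cutoff} we deduce that the residue pairing is an $L^2$ product (Proposition~\ref{pairing}). The facts quoted about equivariant matrix factorizations are stated in \S~\ref{equivariant}. In \S~\ref{mainproof} we construct the smooth Chern form and prove the main theorem as Theorem~\ref{main}.

\section{The residue pairing and harmonic forms}

\subsection{Twisted de Rham complex and residue pairing}\label{residue}
In this section,
\begin{enumerate}[label=(\roman*)]
\item $z_1,\dots,z_m$ are linear coordinates on $\CC^m$, with $m\geq1$;
\item $f$ is a polynomial on $\CC^m$ whose only critical point is the origin.
\end{enumerate}
Write $f_j=\partial f/\partial z_j$ and $dz=dz_1\wedge\dots\wedge dz_m$. Let $\Omega^k$ be the space of germs of holomorphic $k$-forms at the origin, let $u$ be a formal variable, and put
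\[ H(f):=\frac{\Omega^m}{df\wedge\Omega^{m-1}},\qquad
   P(f):=\frac{\Omega^m(\!(u)\!)}{(ud-df\wedge)\,\Omega^{m-1}(\!(u)\!)}. \]
Since the $f_j$ form a regular sequence, the Koszul complex $(\Omega^\bullet,df\wedge)$ is exact below degree $m$. The space $H(f)$ is finite dimensional and spanned by polynomial forms.

The Grothendieck residue defines a symmetric pairing $\Res_f$ on $H(f)$, independent of the coordinates. It is nondegenerate by local duality. Up to a nonzero constant depending only on $m$, the number $\Res_f(q\,dz,q'dz)$ equals the Bochner--Martinelli integral over a small sphere
\begin{equation}\label{BM}
 \int_{|z|=\epsilon} qq'\,\mathsf b\wedge dz,\qquad
 \mathsf b:=\frac{\sum_j(-1)^{j-1}\bar f_j\bigwedge_{l\neq j}d\bar f_l}{(\sum_j|f_j|^2)^m},
\end{equation}
whose integrand is closed away from the origin. For these facts see \cite[Chapter 5, \S~1]{GH}.

\begin{lemma}\label{PtoH}
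If $\phi\in\Omega^m$ vanishes in $P(f)$, then it vanishes in $H(f)$.
\end{lemma}
\begin{proof}
Write $\phi=(ud-df\wedge)\sum_{j\geq-l}u^j\eta_j$ with $l\geq0$. If $l>0$, then $df\wedge\eta_{-l}=0$, so $\eta_{-l}=df\wedge\zeta$ for some $\zeta$, and adding $(ud-df\wedge)u^{-l}\zeta$ to the series lowers $l$. Once $l=0$, set $u=0$.
\end{proof}

\subsection{Twisted harmonic forms}\label{harmonic}
For the rest of this section $m=2p$ is even. Let $\cA^k(B)$ denote the smooth complex $k$-forms on an open set $B$, and $\cA^k_c$ the compactly supported ones on $\CC^m$. Brackets are graded commutators. For a real parameter $t\geq1$, put
\[ D':=\partial-t\,d\bar f\wedge,\qquad D'':=\dbar-t\,df\wedge. \]
These operators are complex conjugate, have square zero, and anticommute.

Give $\CC^m$ the flat metric with K\"ahler form $\kappa=i\sum dz_j\wedge d\bar z_j$, and write $\langle a,b\rangle=\int a\wedge *\bar b$ and $L=\kappa\wedge$. If $\iota_j$ and $\bar\iota_j$ are the contractions with $\partial/\partial z_j$ and $\partial/\partial\bar z_j$, the formal adjoint of $D''$ is $D''^*=-\sum_j(\bar\iota_j\,\partial/\partial z_j+t\bar f_j\iota_j)$. From $[L,\iota_j]=-i\,d\bar z_j\wedge$ and $[L,\bar\iota_j]=i\,dz_j\wedge$ we get the K\"ahler identities
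\begin{equation}\label{kahler}
 [L,D''^*]=-iD',\qquad [L,D'^*]=iD''.
\end{equation}
Taking the bracket of $L$ with $[D''^*,D'^*]=0$ now gives
\[ [D',D'^*]=[D'',D''^*]=:\Delta. \]
Thus $\Delta$ is a real operator. It is elliptic, since $f$ does not enter its principal part. Let $\cH$ be the space of $L^2$ forms $h$ of degree $m$ on $\CC^m$ with $\Delta h=0$ as a distribution. It is closed in $L^2$, stable under conjugation, and consists of smooth forms. The orthogonal projection $\Pi$ onto $\cH$ therefore commutes with conjugation. Both $\cH$ and $\Pi$ depend on $t$.

\begin{lemma}\label{hodge}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Pi$ vanishes on $D'\cA_c^{m-1}+D''\cA_c^{m-1}$.
\item If $a\in\cA^m_c$ and $D''a=0$, then $a-\Pi a$ lies in the $L^2$ closure of $D''\cA_c^{m-1}$.
\item Every $h\in\cH$ is primitive, that is, $Lh=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
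Choose a smooth compactly supported function $\sigma:\CC^m\to[0,1]$ equal to $1$ on the unit ball, and set $\sigma_r(z)=\sigma(z/r)$. Let $h\in\cH$.

(a) Let $X=D+D^*$, where $D$ is $D'$ or $D''$. Then $X^2=\Delta$, and $[X,\sigma_r]$ is an operator of order zero and norm $O(1/r)$. From
\[ 0=\langle X^2h,\sigma_r^2h\rangle=\|\sigma_rXh\|^2+2\langle\sigma_rXh,[X,\sigma_r]h\rangle \]
we get $\|\sigma_rXh\|=O(1/r)$, so $Xh=0$. Separating degrees, we see that $h$ is killed by $D'$, $D''$, $D'^*$ and $D''^*$. This proves (a).

(b) Write $a=e+a_0$, with $e$ in the closure of $D''\cA_c^{m-1}$ and $a_0$ orthogonal to that space. Then $D''a_0=0$ and $D''^*a_0=0$ as distributions. So $a_0\in\cH$, and $a_0=\Pi a$ by (a).

(c) By \eqref{kahler}, $D''^*Lh=LD''^*h+iD'h=0$. We have $\kappa=\dbar\theta$ for $\theta=-i\sum\bar z_jdz_j$. Since $D''h=0$,
\[ 0=\langle D''(\sigma_r\theta\wedge h),Lh\rangle
    =\langle\sigma_rLh,Lh\rangle+\langle\dbar\sigma_r\wedge\theta\wedge h,Lh\rangle. \]
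The form $\dbar\sigma_r\wedge\theta$ is bounded uniformly in $r$ and vanishes for $|z|<r$. So the last term tends to $0$ as $r\to\infty$, and $\|Lh\|^2=0$.
\end{proof}

Let $J$ act by $(-1)^k$ on forms of type $(k,l)$. Weil's pointwise formula \cite[Proposition 1.2.31]{Huy} says that on primitive forms of type $(k,m-k)$ the Hodge star is multiplication by $(-1)^{m(m+1)/2}i^{2k-m}$, which is $(-1)^k$ as $m$ is even. Hence
\begin{equation}\label{star}
 *h=Jh\quad\text{for all }h\in\cH.
\end{equation}

\subsection{Residue pairing as an $L^2$ product}\label{cutoff}
Fix an open ball $B$ centered at the origin and a real function $\rho\in C_c^\infty(B)$ equal to $1$ near the origin. On $\cA^\bullet(B)[\![u]\!]$ consider the differential
\begin{equation}\label{Du}
 D_u:=D''+uD'=e^{ut\bar f}\circ(\dbar+u\partial-t\,df\wedge)\circ e^{-ut\bar f}.
\end{equation}
Following \cite{LLS}, we make cocycles compactly supported by contracting this complex away from the origin. On $B\setminus\{0\}$ put
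\[ v_j:=\frac{\bar f_j}{\sum_l|f_l|^2},\qquad V:=\sum_jv_j\iota_j,\qquad N:=[\dbar,V]+u[\partial,V]. \]
Then $[D_u,V]=N-t$, and this operator commutes with $D_u$. As $[\dbar,V]$ raises the antiholomorphic degree and $[\partial,V]$ preserves it, $N^{m+j}$ is divisible by $u^j$. Thus
\[ \Theta:=V(N-t)^{-1}=-\sum_{j\geq0}t^{-j-1}VN^j \]
is well defined, and $[D_u,\Theta]=1$. On the whole of $B$ define
\begin{equation}\label{T}
 T=\sum_{k\geq0}u^kT_k:=1-[D_u,(1-\rho)\Theta]=\rho+(\dbar\rho+u\,\partial\rho)\wedge\Theta.
\end{equation}
These two expressions for $T$ show the following.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $T$ commutes with $D_u$, and each $T_k$ takes values in $\cA_c^\bullet$. Hence $\Pi TD_u=0$ on $\cA^{m-1}(B)[\![u]\!]$, by Lemma~\ref{hodge}(a).
\item\label{T2} $T_0-\rho$ and the $T_k$ with $k\geq1$ are differential operators whose coefficients are polynomial in $1/t$ and supported in the compact set $\supp d\rho\subset B\setminus\{0\}$.
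\end{enumerate}
A holomorphic $m$-form $\phi$ on $B$ is $D''$-closed, and hence so is $T_0\phi$. Set
\[ h(\phi):=\Pi T_0\phi\in\cH. \]
By \ref{T2}, $\|h(\phi)\|$ stays bounded as $t\to\infty$.

\begin{proposition}\label{pairing}
There is a constant $c_m\neq0$, depending only on $m$, such that for all holomorphic $m$-forms $\phi,\psi$ on $B$,
\[ \big\langle h(\phi),\overline{h(\psi)}\big\rangle=c_mt^{-m}\Res_f(\phi,\psi). \]
\end{proposition}
\begin{proof}
Let $a=T_0\phi$. Since $\overline{h(\psi)}\in\cH$, the left side is $\langle a,\overline{h(\psi)}\rangle$, which equals $\int a\wedge Jh(\psi)$ by \eqref{star}. For $\xi\in\cA^{m-1}(B)$, the relations $JD''=(\dbar+t\,df\wedge)J$ and $\dbar a=t\,df\wedge a$ give
\[ \int a\wedge JD''\xi=\int\dbar(a\wedge J\xi)=0. \]
By Lemma~\ref{hodge}(b), $h(\psi)-T_0\psi$ is an $L^2$ limit of forms $D''\xi$. By \eqref{T}, $T_0\psi-\psi$ is itself such a form. As $J\psi=\psi$, the left side is therefore $\int a\wedge\psi$.

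Only the part of $a$ of type $(0,m)$ contributes to this integral, and that part is $-t^{-m}\,\dbar\rho\wedge V[\dbar,V]^{m-1}\phi$. From $[\dbar,V]=\sum_j\dbar v_j\wedge\iota_j$ we find
\[ V[\dbar,V]^{m-1}dz=\pm(m-1)!\sum_j(-1)^{j-1}v_j\bigwedge_{l\neq j}\dbar v_l=\pm(m-1)!\,\mathsf b, \]
because the terms in which the common denominator of the $v_l$ is differentiated cancel. So for $\phi=q\,dz$ and $\psi=q'dz$,
\[ \int a\wedge\psi=\pm(m-1)!\,t^{-m}\int d\rho\wedge qq'\,\mathsf b\wedge dz, \]
with a sign depending only on $m$. By Stokes' theorem the last integral is the negative of the integral in \eqref{BM}.
\end{proof}

\section{$G$-equivariant theory}\label{equivariant}

From now on $G$, $Q$ and $f$ are as in the Main Theorem.

\subsection{Fixed loci}
Let $U=\CC^{n+1}$. For $g\in G$ let $U^g=U^{g^{-1}}$ be the fixed subspace, $m_g$ its dimension, and $f_g=f|_{U^g}$. At a point of $U^g$ the covector $df$ is $g$-invariant, so it vanishes on the complement $(1-g)U$ of $U^g$. Hence the origin is the only critical point of $f_g$, and \S~\ref{residue} applies to $f_g$ when $m_g>0$. When $m_g=0$ we have $H(f_g)=\CC$ and $P(f_g)=\CC(\!(u)\!)$, and $\Res_{f_g}$ is multiplication.

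\subsection{Matrix factorizations and the Grothendieck group}\label{grothendieck}
An object of $\MF_G(Q,f)$ is a $G$-equivariant $\ZZ/2$-graded finitely generated projective $Q$-module $E$ with an odd equivariant endomorphism $\delta$ such that $\delta^2=f$. As in \cite{BW2,KK}, $K_0(\MF_G(Q,f))$ is the Grothendieck group of the idempotent completion of the homotopy category. This completion is the homotopy category of $\MF_G(Q^\hen,f)$, where $Q^\hen\subset\CC\{x_0,\dots,x_n\}$ is the henselization at $\fm$; see \cite{BWidem}. Since $-[E]=[E[1]]$, every class in $K_0$ is represented by a single factorization $(E,\delta)$ over $Q^\hen$.

An equivariant splitting of $E\to W:=E/\fm E$ identifies $E$ with $Q^\hen\otimes W$. Thus $\delta$ is a holomorphic function near the origin with values in the odd endomorphisms of the graded representation $W=W^0\oplus W^1$. Choose a $G$-invariant Hermitian product on $W$ with $W^0\perp W^1$, and let $\delta^*$ be the pointwise adjoint of $\delta$. It is antiholomorphic and $(\delta^*)^2=\bar f$. Over $U^g$, both $\delta$ and $\delta^*$ commute with the constant unitary operator $g$ on $W$.

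\subsection{Periodic cyclic Chern character $\chhp$}
We multiply $\End(W)$-valued forms by the Koszul sign rule and write $\str$ for the supertrace. Define a germ of a holomorphic top form on $U^g$ by
\[ \gamma_g=\gamma_g(E):=\frac{1}{m_g!}\str\big(g\,(d\delta|_{U^g})^{m_g}\big). \]
It is zero when $m_g$ is odd, since odd endomorphisms have supertrace zero.

The Hochschild--Kostant--Rosenberg isomorphism identifies $HP_*(\MF_G(Q,f))$ with $(\bigoplus_gP(f_g))^G$. Under it, up to nonzero normalizing constants,
\begin{equation}\label{chern}
 \chhp(E)=\big([\gamma_g(E)]\big)_{g\in G};
\end{equation}
see \cite{BW} and \cite[Theorems 1.1--1.3]{CKK}. These references use algebraic forms. Passing to holomorphic germs does not change the cohomology of $df_g\wedge$, which has finite length and is supported at the origin. By the $u$-adic filtration it does not change the cohomology of $ud-df_g\wedge$ either.

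\subsection{Euler pairing}
The Hirzebruch--Riemann--Roch theorem of Polishchuk and Vaintrob \cite[Theorems 3.3.3 and 4.2.1]{PV} reads
\begin{equation}\label{HRR}
 \chi(E',E)=\sum_{g\in G}\lambda_g\Res_{f_g}\big(\gamma_g(E),\gamma_{g^{-1}}(E')\big),\qquad
 \lambda_g=\frac{\pm1}{|G|\det(1-g\mid U/U^g)},
\end{equation}
with a sign depending only on $m_g$. We use only that $g\mapsto\lambda_g$ is a nowhere vanishing class function.

\section{Proof of the main theorem}\label{mainproof}

Fix $(E,\delta)$ as in \S~\ref{grothendieck}. We first consider one element $g\in G$ with $m_g=m=2p>0$, and write $f$ and $\delta$ for their restrictions to $U^g\cong\CC^m$. Let $B\subset U^g$ be any ball about the origin on which $\delta$ converges, and take $\rho$ and $T$ as in \S~\ref{cutoff}. The symbol $O(t^{-\infty})$ denotes a quantity that is $O(t^{-l})$ for every $l$ as $t\to\infty$; for forms it refers to the $L^2$ norm unless stated otherwise. Put
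\[ R:=t\,[\delta,\delta^*]+\sqrt t\,d(\delta+\delta^*), \]
and define the \emph{smooth Chern form} $\omega_g\in\cA^m(B)$ as the part of degree $m$ of
\[ t^{-p}\str\big(g\,e^{-R}\big). \]

\begin{theorem}\label{form}
The smooth Chern form has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\omega_g-e^{ut\bar f}\gamma_g$ lies in $D_u\big(\cA^{m-1}(B)[\![u]\!]\big)$.
\item $\overline{\omega_{g^{-1}}}=(-1)^p\omega_g$.
\item $\omega_g$ and each of its derivatives are $O(t^{-\infty})$ uniformly on compact subsets of $B\setminus\{0\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Replacing $(f,\delta)$ by $(tf,\sqrt t\,\delta)$ multiplies $\gamma_g$ by $t^p$, so we may take $t=1$. For $0\leq s\leq1$ consider the odd operator $\nabla_s:=\dbar+u\partial+\delta+us\,\delta^*$. Its square is
\[ \nabla_s^2=f+uF_s,\qquad F_s:=d\delta+s\,d\delta^*+s[\delta,\delta^*]+us^2\bar f. \]
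Taking the bracket of this identity with $\nabla_s$, and differentiating it in $s$, give respectively
\[ [\nabla_s,F_s]=-df,\qquad \dot F_s=[\nabla_s,\delta^*]. \]
Hence $[\nabla_s,\delta^*e^{-F_s}]=\dot F_se^{-F_s}+df\wedge\delta^*e^{-F_s}$. On forms with values in the commutant of $g$, the functional $\str(g\,\cdot)$ kills graded commutators, so $\str(g[\nabla_s,Y])=(\dbar+u\partial)\str(gY)$. It follows that
\[ \frac{d}{ds}\str\big(g\,e^{-F_s}\big)=-\str\big(g\,\dot F_se^{-F_s}\big)
   =-(\dbar+u\partial-df\wedge)\str\big(g\,\delta^*e^{-F_s}\big). \]
The part of degree $m$ of $\str(g\,e^{-F_s})$ is $\gamma_g$ at $s=0$ and $e^{-u\bar f}\omega_g$ at $s=1$. Integrating in $s$, multiplying by $e^{u\bar f}$ and using \eqref{Du}, we obtain (a).

(b) The algebra of $\End(W)$-valued forms has a conjugate-linear anti-automorphism which sends an endomorphism to its adjoint and a $1$-form $\xi$ to $-\bar\xi$. It fixes $R$, hence $e^{-R}$, and it multiplies real $2p$-forms by $(-1)^p$. Write the part of degree $m$ of $e^{-R}$ as $\sum_I\xi_IY_I$, with $(\xi_I)$ a basis of real constant $m$-forms and $Y_I$ even endomorphisms. Then $Y_I^*=(-1)^pY_I$. Since $g$ is unitary,
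\[ \overline{\str(g^{-1}Y_I)}=\str(gY_I^*)=(-1)^p\str(gY_I). \]

(c) The operator $[\delta,\delta^*]=\delta\delta^*+\delta^*\delta$ is positive definite away from the origin. Indeed, differentiating $\delta^2=f$ gives $f_j=[\delta,\partial\delta/\partial z_j]$, so $\delta w=\delta^*w=0$ forces $f_j|w|^2=0$ for all $j$. Now let $R$ act pointwise on the tensor product of the exterior algebra with $W$. On a compact subset of $B\setminus\{0\}$, its Hermitian part is at least $\epsilon t$ for some $\epsilon>0$ and all large $t$. Thus $e^{-sR}$ has operator norm at most $e^{-s\epsilon t}$ there, for $s\geq0$. For a real coordinate $y$, Duhamel's formula
\[ \partial_y e^{-sR}=-\int_0^se^{-rR}\,(\partial_yR)\,e^{-(s-r)R}\,dr \]
shows inductively that each derivative costs at most a factor $O(t)$.
\end{proof}

The next statement is the positivity on which everything rests.

\begin{corollary}\label{positivity}
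We have
\[ \|h(\gamma_g)\|^2=(-1)^pc_mt^{-m}\Res_{f}(\gamma_g,\gamma_{g^{-1}})+O(t^{-\infty}). \]
If $\Res_{f}(\gamma_g,\gamma_{g^{-1}})=0$, then $\Pi T_k\omega_g=O(t^{-\infty})$ for every $k\geq0$.
\end{corollary}
\begin{proof}
By \ref{T2} and Theorem~\ref{form}(c), the forms $(T_0-\rho)\omega_g$ and $T_k\omega_g$ for $k\geq1$ are $O(t^{-\infty})$. Apply $\Pi T$ to Theorem~\ref{form}(a) and set $u=0$. By \ref{T1},
\[ h(\gamma_g)=\Pi T_0\omega_g=\Pi(\rho\,\omega_g)+O(t^{-\infty}). \]
The same holds for $g^{-1}$. Since $\Pi$ and $\rho$ are real, Theorem~\ref{form}(b) gives
\[ \overline{h(\gamma_{g^{-1}})}=(-1)^ph(\gamma_g)+O(t^{-\infty}). \]
As $\|h(\gamma_g)\|$ is bounded, the formula follows from Proposition~\ref{pairing}. If the residue vanishes, the formula yields $\Pi T_0\omega_g=O(t^{-\infty})$, and the cases $k\geq1$ were noted above.
\end{proof}

\begin{lemma}\label{vanishing}
Let $g$ be any element of $G$. If $\Res_{f_g}(\gamma_g,\gamma_{g^{-1}})=0$, then $\gamma_g$ vanishes in $P(f_g)$.
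\end{lemma}
\begin{proof}
If $m_g$ is odd, then $\gamma_g=0$. If $m_g=0$, then $\gamma_g=\str(g)=\overline{\gamma_{g^{-1}}}$, and the hypothesis says $|\gamma_g|^2=0$. So let $m_g=m=2p>0$, and keep the notation above.

Put $\phi_0=\gamma_g$. We construct germs $\eta_j\in\Omega^{m-1}$ and $\phi_{j+1}\in\Omega^m$ with
\[ \phi_j=df\wedge\eta_j,\qquad\phi_{j+1}=d\eta_j\qquad(j\geq0). \]
This suffices, because then $\gamma_g=-(ud-df\wedge)\sum_ju^j\eta_j$.

Suppose that $k\geq0$ and that $\eta_0,\dots,\eta_{k-1}$ have been found. Choose $B$ so small that they and $\delta$ converge on it. A telescoping sum gives
\[ (u/t)^k\phi_k-\gamma_g=(\dbar+u\partial-t\,df\wedge)\sum_{j<k}u^jt^{-j-1}\eta_j. \]
By \eqref{Du} and Theorem~\ref{form}(a), the difference $\omega_g-(u/t)^ke^{ut\bar f}\phi_k$ is therefore $D_u$-exact, and so $\Pi T$ kills it by \ref{T1}. Taking the coefficient of $u^k$ and using Corollary~\ref{positivity}, we get
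\[ h(\phi_k)=t^k\,\Pi T_k\omega_g=O(t^{-\infty}). \]
By Proposition~\ref{pairing}, $\Res_f(\phi_k,\psi)=O(t^{-\infty})$ for every polynomial $m$-form $\psi$. This number does not depend on $t$, so it is zero. By local duality, $\phi_k=df\wedge\eta_k$ for some germ $\eta_k$, and the induction continues.
\end{proof}

\begin{theorem}\label{main}
For $\alpha\in K_0(\MF_G(Q,f))$ the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\chi(\beta,\alpha)=0$ for every $\beta\in K_0(\MF_G(Q,f))$;
\item $\chi(M\otimes\alpha,\alpha)=0$ for every finite dimensional representation $M$ of $G$;
\item $\chhp(\alpha)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Represent $\alpha$ by $(E,\delta)$ as in \S~\ref{grothendieck}. Clearly (1) implies (2).

Assume (2), and put $r(g):=\lambda_g\Res_{f_g}(\gamma_g,\gamma_{g^{-1}})$. An element $g'\in G$ carries $U^g$, $f_g$ and $\gamma_{g^{\pm1}}$ to the corresponding data for $g'gg'^{-1}$, so $r$ is a class function. Since $\gamma_g(M\otimes E)=\tr(g\mid M)\,\gamma_g(E)$, formula \eqref{HRR} gives
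\[ \sum_{g\in G}\tr(g^{-1}\mid M)\,r(g)=\chi(M\otimes E,E)=0 \]
for every $M$. A class function orthogonal to all characters is zero, so $r=0$. By Lemma~\ref{vanishing} each $\gamma_g$ vanishes in $P(f_g)$, and (3) follows from \eqref{chern}.

Assume (3). By \eqref{chern} and Lemma~\ref{PtoH}, which is trivially valid also for $m_g=0$, each $\gamma_g$ vanishes in $H(f_g)$. Then \eqref{HRR} gives (1).
\end{proof}

\end{document}
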